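\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf Equivalence Classes of Full-Dimensional\\[2mm]
$0/1$-Polytopes with Any Number of Vertices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F_n(k)$ be the number of full-dimensional $0/1$-polytopes with $k$ vertices in the hypercube $Q_n$, counted up to symmetry. Chen and Guo gave a method for computing $F_n(k)$ when $k>2^{n-3}$. We give a formula and an algorithm that are valid for every $k$. The algorithm finds all $F_n(j)$ with $j\ge k$. Its running time is always quasi-polynomial in $2^n$, is polynomial in $2^n$ for $k\ge 2^n/n^{3/2}$, and is almost linear in the size of the output when $kn^{3/2}/2^n\to\infty$. The order $2^n/n^{3/2}$ is best possible for any method that lists the classes of spanned hyperplanes with at least $k$ vertices. We also find the asymptotic number of classes that are not full-dimensional, uniformly for $n<k\le 2^{n-2}$.
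\end{abstract}

\section{Introduction}

Write $Q_n$ for the cube $[0,1]^n$, $V_n=\{0,1\}^n$ for its vertex set, and $B_n$ for its symmetry group, which has order $2^nn!$. The convex hulls of subsets of $V_n$ are the $0/1$-polytopes, and those of dimension $n$ are called full-dimensional. We are interested in the number of their orbits, or equivalence classes, under $B_n$. This question is discussed by Ziegler \cite{Zie} and is Problem 5.1 of Zong \cite{Zong}.

Below settled the case $n=4$, see \cite{Zie}. Aichholzer \cite{Aic} treated $n=5$, and $n=6$ up to $12$ vertices. Chen and Guo \cite{CG} found a method for polytopes with more than $2^{n-3}$ vertices and used it to complete the case $n=6$. Their method starts from a list of the classes of hyperplanes spanned by vertices of $Q_n$. Such hyperplanes have been enumerated for $n\le 8$ by Aichholzer and Aurenhammer \cite{AA} and for $n=9$ by Rambau \cite{Ram}. We know of no later extension of the range $k>2^{n-3}$. The aim of this paper is to remove the restriction on the number of vertices and to find out what the computation then costs.

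We keep the notation of \cite{CG}. Let $A_n(k)$ be the number of classes of $0/1$-polytopes with $k$ vertices. Of these, $F_n(k)$ are full-dimensional and $H_n(k)$ are not. The number $A_n(k)$ is given by P\'olya's theorem, see \cite{BC,Chen}. A \emph{flat} of $Q_n$ is the affine hull of a nonempty subset of $V_n$, and a flat of codimension one is a \emph{spanned hyperplane}. Let $g(n,k)$ and $h(n,k)$ be the numbers of classes of flats and of spanned hyperplanes, respectively, that contain at least $k$ vertices. Since $F_n(k)=A_n(k)$ for $k>2^{n-1}$, we are mainly concerned with $1\le k\le 2^{n-1}$, and we put
\[
q=2^n/k,\qquad s=\log_2 q,\qquad \Delta=s^2\log(2n/s).
\]
The range of Chen and Guo is thus $q<8$. Throughout, $n\ge2$, logarithms without a base are natural, and implied constants are absolute.

We first express $F_n(k)$, for every $k$, as a sum of $g(n,k)$ terms (Theorem \ref{formula}). This step is short. The main work is to estimate the number of terms, to generate them without listing all flats, and to evaluate them without running through $B_n$. The outcome is our main result, Theorem \ref{main}: all the numbers $F_n(j)$ with $j\ge k$ can be computed in
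\begin{equation}\label{time}
\begin{cases}
4^n\exp\big(O(n^{1/2}q^{1/3})\big), & \text{if } q\le n^{3/2},\\[3pt]
(q/n^{3/2})^n\exp\big(O(n+\Delta)\big), & \text{if } q\ge n^{3/2},
\end{cases}
\end{equation}
bit operations. The output has $\Theta(4^n)$ bits, so for $q=o(n^{3/2})$ this is optimal up to a factor $2^{o(n)}$. For all $k$, the bound is polynomial in $2^n$ and $h(n,k)$.

When $k$ is small, the time in (\ref{time}) reaches $2^{O(n^2)}$. Here we supplement the algorithm with a closed asymptotic formula (Theorem \ref{asym}): uniformly for $n<k\le 2^{n-2}$,
\[
F_n(k)=A_n(k)-(1+o(1))\,\frac{2n^2}{2^nn!}\binom{2^{n-1}}{k}.
\]
For $k\le n^3$ this formula depends on the random matrix theorems of Hu, Song and Wu \cite{HSW} and of Jain, Sah and Sawhney \cite{JSS}. The rest of the paper does not use them.

We do not settle whether $F_n(k)$ can be computed in time $2^{O(n)}$ for all $k$. We show only that no method that lists the classes of spanned hyperplanes can do so. The algorithm has not been implemented, and we report no new tables.

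\section{The weighted cycle index of a flat}

In this section we derive the formula for $F_n(k)$. It combines Burnside's lemma with M\"obius inversion over invariant flats. This is a classical combination; compare Hanlon \cite{Han} for the partition lattice.

For a flat $L$, let $V_n(L)=L\cap V_n$, and let $F(L)=\{w\in B_n\colon w(L)=L\}$ be the stabilizer. An affine subspace of codimension $r$ projects injectively onto some $n-r$ coordinates, so it contains at most $2^{n-r}$ vertices. For $w\in B_n$, define integers $\mu_w(L)$ on the $w$-invariant flats by the recursion
\begin{equation}\label{mob}
\sum_{M\supseteq L,\ w(M)=M}\mu_w(M)=
\begin{cases}1,&\text{if } L=\R^n,\\ 0,&\text{otherwise},\end{cases}
\end{equation}
where $M$ runs over flats. If $w\in F(L)$ has $c_i$ cycles of length $i$ on $V_n(L)$, write $z^{c(w)}=z_1^{c_1}z_2^{c_2}\cdots$. The \emph{weighted cycle index} of $L$ is
\[
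Z^\mu_L(z)=\frac1{|F(L)|}\sum_{w\in F(L)}\mu_w(L)\,z^{c(w)}.
\]
Let $C^\mu_L(u)$ be the result of the substitution $z_i=1+u^i$. Both polynomials depend only on the class of $L$.

\begin{theorem}\label{formula}
For $1\le k\le 2^n$ we have
\[
F_n(k)=\sum_L\,[u^k]\,C^\mu_L(u),
\]
where $L$ runs over representatives of the $g(n,k)$ classes of flats with at least $k$ vertices.
\end{theorem}

\pf Let $S$ be a $w$-invariant $k$-subset of $V_n$. Its affine hull is a $w$-invariant flat. By (\ref{mob}), the sum of $\mu_w(L)$ over the $w$-invariant flats $L\supseteq S$ is $1$ if $S$ is full-dimensional, and $0$ otherwise. The $w$-invariant subsets of $V_n(L)$ are the unions of cycles. Hence Burnside's lemma gives
\[
F_n(k)=\frac1{|B_n|}\sum_L\sum_{w\in F(L)}\mu_w(L)\,[u^k]\prod_i(1+u^i)^{c_i}
=\sum_L\frac{|F(L)|}{|B_n|}\,[u^k]\,C^\mu_L(u),
\]
with $L$ ranging over all flats. The class of $L$ has $|B_n|/|F(L)|$ members, and $C^\mu_L$ has degree at most $|V_n(L)|$. The theorem follows. \qed

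If the right side of (\ref{mob}) is replaced by the indicator of $\dim L=d$, the same proof counts the classes of $d$-dimensional $0/1$-polytopes.

The flat $\R^n$ contributes $A_n(k)$. A spanned hyperplane has $\mu_w=-1$. For a flat $L$ of codimension two, $\mu_w(L)+1$ is the number of $w$-invariant spanned hyperplanes containing $L$. No other flats occur when $k>2^{n-3}$.

As an example, take $n=6$ and $13\le k\le16$. On a flat of codimension two, two of the coordinates are affine functions of the other four. An affine function with values in $\{0,1\}$ on more than three quarters of $V_4$ must be $0$, $1$, $x_i$ or $1-x_i$. This leaves four classes. Writing $Z(G)$ for the cycle index of $G$ on $V_4$, and averaging $\mu_w$ over the symmetries that act in the same way on $L$, we find
\[
\begin{array}{|l|c|l|}\hline
L&\text{hyperplanes containing }L&Z^\mu_L\\ \hline
x_1=x_2=0&3&Z(B_4)\\
x_1=0,\ x_2=x_3&4&2Z(B_1\times B_3)\\
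x_1=x_2=x_3&3&0\\
x_1=x_2,\ x_3=x_4&4&Z(B_1\times B_1\times B_2)\\ \hline
\end{array}
\]
These are the three correction terms in the formula of Chen and Guo for $H_6(k)$.

\section{Flats with many vertices}

We now estimate the number of terms in Theorem \ref{formula}. In this section $k$ may be any real number with $1\le k\le2^{n-1}$.

\begin{theorem}\label{count}
Let $G$ denote either $g(n,k)$ or $h(n,k)$. If $q\le n^{3/2}$, then $\log G=\Theta(q^{2/3})$. If $q\ge n^{3/2}$, then
\[
\log G=n\log\frac q{n^{3/2}}+O(n+\Delta)\qquad\text{and}\qquad
\log G=\Theta\Big(n\log\frac{eq}{n^{3/2}}\Big).
\]
\end{theorem}

Bounds of this kind belong to inverse Littlewood--Offord theory. Nguyen and Vu \cite{NV} describe the normal vectors of such hyperplanes when $q\le n^{O(1)}$. Ferber, Jain, Luh and Samotij \cite{FJLS} count vectors with a popular subset sum over finite fields, and Hu, Song and Wu \cite[Section 3]{HSW} bound the number of subspaces with many vertices. We need a count up to symmetry, in all codimensions and for all $q$. It will be deduced from the following two assertions.

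\begin{prop}\label{upper}
Let $N=\min(n,\lfloor q^2\rfloor)$. For every $R\ge1$,
\begin{equation}\label{up1}
\log g(n,k)\le n\log R+O\big((q/R)^{2/3}+s^2\log(2N)\big).
\end{equation}
Moreover,
\begin{equation}\label{up2}
\log g(n,k)\le n\log q+O(n\log n+\Delta).
\end{equation}
\end{prop}

\begin{prop}\label{lower}
If $s\ge4$ and $t$ is an integer with $1\le t\le n-2s$, then
\[
h(n,k)\ge\Big(\frac{q}{32\,t^{3/2}}\Big)^t.
\]
\end{prop}

\noindent\textit{Proof of Theorem \ref{count}.}
The hyperplanes $x_1=0$ and $x_1=x_2$ show that $2\le h(n,k)\le g(n,k)$. We may therefore assume that $n$ is large.

Let $q\le n^{3/2}$. Taking $R=1$ in (\ref{up1}) gives $\log g=O(q^{2/3}+s^3)=O(q^{2/3})$. For large $q$, Proposition \ref{lower} with $t=\lfloor(q/96)^{2/3}\rfloor$ gives $h\ge3^t$. For bounded $q$ we use $h\ge 2$.

Let $q\ge n^{3/2}$ and $R=q/n^{3/2}$. The bound $\log g\le n\log R+O(n+\Delta)$ follows from (\ref{up1}) if $s\le n^{2/3}$, and from (\ref{up2}) otherwise. It implies $\log g=O(n\log(eR))$, because $\Delta=O(n)$ for $s\le3\log_2n$, while $\Delta=O(ns)=O(n\log R)$ for larger $s$.

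If $s\le n/4$, Proposition \ref{lower} with $t=\lfloor n-2s\rfloor$ gives
\[
\log h\ge t\log(R/32)\ge n\log R-O(n+s^2).
\]
As $h$ is nondecreasing in $q$, the case $q=n^{3/2}$ also gives $\log h=\Omega(n)$. Since $t\ge n/3$, we obtain $\log h=\Omega(n\log(eR))$. If $s>n/4$, then $\log h=\Omega(n^2)$ by monotonicity, and $n\log R=O(\Delta)$. So both lower bounds hold in this case too. \qed

For the proof of Proposition \ref{upper} we describe a flat by a list of vectors. Given a flat $L$ of codimension $r$, let $W$ be the quotient of $\R^n$ by the linear subspace parallel to $L$, and let $\pi\colon\R^n\to W$ be the projection. Put $v_i=\pi(e_i)$, and let $b$ be the point $\pi(L)$. Then $\dim W=r$ and
\begin{equation}\label{desc}
L=\{x\in\R^n\colon x_1v_1+\cdots+x_nv_n=b\}.
\end{equation}
A set $D$ of indices is \emph{dissociated} if the sums $\sum_{i\in I}v_i$, $I\subseteq D$, are all distinct.

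The next lemma rests on the fact that a list with a popular subset sum has few subset sums, see \cite{JSS2}. Its proof uses the familiar observation that a minimal representation has dissociated support; compare Eisenbrand and Shmonin \cite{ES}.

\begin{lemma}\label{above}
Let $0<s\le n$, and let $L$ be a flat of codimension $r$ with at least $2^{n-s}$ vertices. Then every dissociated set has at most $s$ elements, $r\le s$, and $|\pi(V_n)|\le(en/s)^{2s}$. At most $|\pi(V_n)|^r\le(en/s)^{2s^2}$ flats contain $L$.
\end{lemma}

\pf If $D$ is dissociated, a vertex in $L$ is determined by its coordinates outside $D$. So $|D|\le s$. In particular, $r\le s$.

Order the nonnegative integer vectors first by the sum of their entries and then lexicographically. Call such a vector minimal if it is the first one with its image under $\pi$. The order is invariant under translation. Hence, if $m$ is minimal and $0\le m'\le m$ componentwise, then $m'$ is minimal. All $0/1$-vectors supported within the support of $m$ are therefore minimal, and so this support is dissociated. Thus each point of $\pi(V_n)$ is the image of a vector with at most $s$ nonzero entries, whose sum is at most $n$. The number of these vectors is $\sum_{j\le s}\binom nj^2\le(en/s)^{2s}$.

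Finally, a flat containing $L$ is the affine hull of $L$ and $r$ vertices, with repetitions allowed, and it depends only on the images of these vertices. \qed

For a finite set $X\subset\Z^r\setminus\{0\}$ and $\theta\in(\R/\Z)^r$, put
\[
E_X(\theta)=\sum_{v\in X}\sin^2(\pi\,\theta\cdot v),\qquad f_X=e^{-E_X/2},\qquad \phi(X)=\int f_X(\theta)\,d\theta.
\]
Inside trigonometric functions, $\pi$ is of course the usual constant. The following two lemmas are forms of the level set argument of Hal\'asz \cite{Hal} and of the dual set argument used by Nguyen and Vu \cite{NV}.

\begin{lemma}\label{power}
For $\beta\ge1$ we have $\int f_X^\beta\le\phi(X)/\lfloor\sqrt\beta\rfloor+e^{-|X|/4}$.
\end{lemma}

\pf Let $K=\lfloor\sqrt\beta\rfloor$ and $S(m)=\{\theta\colon E_X(\theta)\le m\}$. Since $\sqrt{E_X}$ is subadditive, the $K$-fold sumset of $S(m/\beta)$ lies in $S(m)$. The mean of $E_X$ is $|X|/2$, so $S(m)$ has measure less than $1$ when $m<|X|/2$. Kneser's inequality \cite{Kne} states that $\mathrm{vol}(A+B)\ge\min(1,\mathrm{vol}\,A+\mathrm{vol}\,B)$ for nonempty compact subsets of a torus. It gives $\mathrm{vol}\,S(m/\beta)\le \mathrm{vol}\,S(m)/K$ for $m<|X|/2$. Now split the integral
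\[
\int f_X^\beta=\frac12\int_0^\infty e^{-m/2}\,\mathrm{vol}\,S(m/\beta)\,dm
\]
at $m=|X|/2$. \qed

\begin{lemma}\label{step}
Let $0<\delta\le1/12$. There are at most $14\sqrt\delta/\phi(X)$ nonzero vectors $v\in\Z^r\setminus X$ with $\phi(X\cup\{v\})\ge e^{-\delta}\phi(X)$.
\end{lemma}

\pf Since $f_X=\prod_{v\in X}\exp\big((\cos(2\pi\,\theta\cdot v)-1)/4\big)$, its Fourier coefficients $p(y)$ are nonnegative and sum to $f_X(0)=1$. For $y\in\Z^r$, define $\|y\|\ge0$ by
\[
\|y\|^2=\frac1{\phi(X)}\int\sin^2(\pi\,\theta\cdot y)f_X(\theta)\,d\theta=\frac12\Big(1-\frac{p(y)}{\phi(X)}\Big).
\]
The first expression shows that $\|y+y'\|\le\|y\|+\|y'\|$. The second shows that at most $2/\phi(X)$ vectors have $\|y\|\le1/2$.

Let $A$ be the set to be counted. From $e^{-x/2}\le1-x/3$ on $[0,1]$, we get $1-\delta\le1-\|v\|^2/3$ for $v\in A$, that is, $\|v\|\le\sqrt{3\delta}$. Put $K=\lfloor1/(2\sqrt{3\delta})\rfloor\ge1/(4\sqrt{3\delta})$. Every $y$ in the $K$-fold sumset of $A\cup\{0\}$ has $\|y\|\le1/2$. This sumset has at least $K|A|$ elements, because $|Y+Y'|\ge|Y|+|Y'|-1$ for finite nonempty $Y,Y'\subset\Z^r$. Hence $|A|\le8\sqrt{3\delta}/\phi(X)$. \qed

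We can now count the sets on which $\phi$ is large. We expose their elements one at a time, as is also done in \cite{FJLS,Tik}. The point is that a drop of $\phi$ at a late step forces $\phi$ to be larger, and so leaves fewer choices, at all earlier steps.

\begin{lemma}\label{sets}
Let $Y\subset\Z^r\setminus\{0\}$ be finite, and let $Q,R\ge1$. The number of $t$-subsets $X$ of $Y$ with $\phi(X)\ge1/Q$ is at most
\[
(|Y|+1)^{12\log Q}\,R^t\exp\big(19(Q/R)^{2/3}\big).
\]
\end{lemma}

\pf We count the orderings $(y_1,\ldots,y_t)$ of such sets. Let $\phi_i=\phi(\{y_1,\ldots,y_i\})$ and $\delta_i=\log(\phi_{i-1}/\phi_i)\ge0$. Then $\phi_0=1$ and $\sum_i\delta_i\le\log Q$. Call step $i$ large if $\delta_i>1/12$, and small otherwise. Let the small steps be $i_1<\cdots<i_m$, so that $t-m\le12\log Q$, and put $a_j=\lfloor j\delta_{i_j}\rfloor$.

Fix the positions $i_j$ and the integers $a_j\ge0$. A large step can be made in at most $|Y|$ ways. At step $i_j$ we have
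\[
\delta_{i_j}\le\min\Big(\frac1{12},\frac{a_j+1}j\Big),\qquad
\frac1{\phi_{i_j-1}}\le Q\exp\Big(-\sum_{l=j}^m\frac{a_l}l\Big).
\]
Given the earlier terms, Lemma \ref{step} leaves at most $14Q\sqrt{(a_j+1)/j}\,\exp(-\sum_{l\ge j}a_l/l)$ choices for $y_{i_j}$. The product of these bounds over $j$ is
\[
\frac{(14Q)^m}{\sqrt{m!}}\prod_{j=1}^m\sqrt{a_j+1}\,e^{-a_j}.
\]
We have $\sum_{a\ge0}\sqrt{a+1}\,e^{-a}<3$. Summing over the $a_j$ and the $\binom tm$ sets of positions, and dividing by $t!$, we see that the number of sets $X$ is at most
\[
\sum_{m\colon 0\le t-m\le12\log Q}\frac{|Y|^{t-m}}{(t-m)!}\cdot\frac{(42Q)^m}{m!^{3/2}}.
\]
It remains to apply $x^m/m!^{3/2}\le\exp(\frac32x^{2/3})$ with $x=42Q/R$. \qed

\noindent\textit{Proof of Proposition \ref{upper}.}
Let $L\ne\R^n$ be a flat with at least $k$ vertices. After a symmetry we have $0\in L$, so $b=0$ in (\ref{desc}). By Erd\H os \cite{Erd}, a proportion at most $2^{-t}\binom t{\lfloor t/2\rfloor}\le t^{-1/2}$ of the subset sums of $t$ nonzero reals can be equal. Applying a generic linear form on $W$, we see that at most $N$ of the $v_i$ are nonzero.

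Take a maximal dissociated set, of size $d\le s$, and let $\psi\colon\R^d\to W$ send the unit vectors to the corresponding $v_i$. By maximality, $v_i=\psi(c_i)$ with $c_i\in\{0,\pm1\}^d$ for every $i$. We take the unit vectors as the $c_i$ on the dissociated set, and $c_i=0$ when $v_i=0$. The map $\tau\colon e_i\mapsto c_i$ is onto $\R^d$, and $\pi=\psi\tau$. So $U=\ker\psi$ equals $\tau(L)$, and it is spanned by $\tau(V_n(L))$, a set of integer vectors in $[-N,N]^d$. There are thus at most $s(2N+1)^{s^2}$ possibilities for $(d,U)$.

Fix $(d,U)$. Identify $W$ with $\R^d/U$, and the image of $\Z^d$ with $\Z^r$. Let $Y$ be the set of nonzero images of vectors in $\{0,\pm1\}^d$, so that $|Y|+1\le3^s$. The class of $L$ is determined by the multiplicities of the elements of $Y$ in the list $v_1,\ldots,v_n$. For $0\le j\le\log_2N$, let $X_j$ consist of the elements whose multiplicity has the digit $1$ in the binary position $2^j$. Fourier inversion and the inequality $|\cos x|\le e^{-(\sin^2x)/2}$ give
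\[
\frac1q\le\frac{|V_n(L)|}{2^n}\le\int\prod_{i=1}^n|\cos(\pi\,\theta\cdot v_i)|\,d\theta\le\int f_{X_j}^{\,2^j}.
\]
By Lemma \ref{power}, either $|X_j|\le4\log(2q)$ or $\phi(X_j)\ge2^{j/2}/(4q)$. Apply Lemma \ref{sets} with $Q=4q\,2^{-j/2}\ge1$. For a given size $t_j=|X_j|$, the two cases together allow at most
\[
R^{t_j}\exp\big(O(s^2)+19(4q/R)^{2/3}2^{-j/3}\big)
\]
sets $X_j$. We multiply these bounds over $j$, noting that $\sum_jt_j\le n$ and that each $t_j$ takes at most $N+1=e^{O(s)}$ values. This proves (\ref{up1}).

For (\ref{up2}) we count flats through their bases, following Kahn, Koml\'os and Szemer\'edi \cite{KKS}. Choose a flat $M\subseteq L$ that maximizes $|V_n(M)|(1+1/n)^{-\dim M}$, and let $d=\dim M$. Then $|V_n(M)|\ge k/e$, and every flat properly contained in $M$ misses at least $|V_n(M)|/(n+1)$ of its vertices. So $M$ has at least $(k/(e(n+1)))^{d+1}$ ordered affine bases in $V_n^{d+1}$. For each $d\le n$, there are therefore at most $(e(n+1)q)^{d+1}$ such flats $M$. By Lemma \ref{above}, with $\min(n,s+2)$ in place of $s$, each lies in $e^{O(\Delta)}$ flats $L$. \qed

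\noindent\textit{Proof of Proposition \ref{lower}.}
Put $m=\lfloor s\rfloor-3$ and $M=\lfloor q/(32\sqrt t)\rfloor$, so that $M\sqrt t\le2^{m-1}$. Take any multiset of $t$ integers from $\{0,\ldots,M\}$. Attach signs to its elements, one at a time, to get $a_1,\ldots,a_t$ with $|a_1+\cdots+a_t|\le M$. Using $t+2m+1\le n$ of the coordinates, define
\[
H\colon\quad y_*+\sum_{j=0}^{m-1}2^j(y_j-z_j)+\sum_{i=1}^ta_ix_i=0.
\]

We claim that $H$ is spanned. It contains the origin, so consider a linear form that vanishes on its vertices. Subtracting a multiple of the defining form, we may assume that the coefficient of $y_*$ is zero. The vertices with supports $\{y_*,y_0,\ldots,y_{j-1},z_j\}$ and $\{y_j,z_j\}$ lie in $H$. By induction on $j$, the coefficients of $z_j$ and $y_j$ vanish. Since $|a_i|<2^m$, some vertex of $H$ has a support consisting of $x_i$ and some of the $y_j,z_j$. So the coefficient of $x_i$ vanishes. The same holds for each unused coordinate, whose unit vector lies in $H$. This proves the claim.

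At a uniformly random vertex, $\Sigma=\sum_ia_ix_i$ has mean square at most $(t+1)M^2/4\le tM^2/2$. Hence $|\Sigma|\le2^{m-1}$ with probability at least $1/2$. Given such a value, the probability that $y_*=0$ and $\sum_j2^j(y_j-z_j)=-\Sigma$ is $\frac12(2^m-|\Sigma|)4^{-m}\ge2^{-m-2}$. Thus $H$ contains at least $2^{n-m-3}\ge k$ vertices.

The multiset of absolute values of the entries of a primitive integer normal vector is invariant under $B_n$. So we have obtained $\binom{M+t}t\ge((M+1)/t)^t$ different classes, as required. \qed

\section{The structure of the stabilizer $F(L)$}

A stabilizer may be almost as large as $B_n$. In this section we split it into parts on which the summand of $Z^\mu_L$ is constant. This extends to all flats the description given by Chen and Guo \cite{CG} for hyperplanes.

We move the origin to the center of $Q_n$, so that $B_n$ acts by signed permutation matrices. In (\ref{desc}) this changes only $b$. Let $L'$ be a second flat, with data $W',\pi',v_i',b'$. Then $w(L)=L'$ if and only if there is a linear isomorphism $\gamma\colon W\to W'$ such that
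\begin{equation}\label{equiv}
\pi'w=\gamma\pi\qquad\text{and}\qquad\gamma(b)=b'.
\end{equation}
Hence $L$ and $L'$ are equivalent exactly when some isomorphism takes $b$ to $b'$, and takes $v_1,\ldots,v_n$ to $v_1',\ldots,v_n'$ up to order and signs.

After changing the signs of some coordinates, we may assume that no two nonzero $v_i$ are opposite. Let $\xi_1,\ldots,\xi_m$ be the distinct nonzero $v_i$, and let $\xi_0=0$. Put $I_j=\{i\colon v_i=\xi_j\}$ and $\alpha_j=|I_j|$. Let $P(L)$ be the group of all $\gamma\in GL(W)$ that fix $b$ and satisfy
\[
\gamma(\xi_j)=\epsilon_j\xi_{\sigma(j)},\qquad \alpha_{\sigma(j)}=\alpha_j\qquad(1\le j\le m)
\]
for some signs $\epsilon_j$ and some permutation $\sigma$. These are determined by $\gamma$. Let $F_\gamma$ be the set of signed permutations that map $\{e_i\colon i\in I_j\}$ onto $\{\epsilon_je_i\colon i\in I_{\sigma(j)}\}$ for $1\le j\le m$.

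\begin{theorem}\label{stab}
The group $F(L)$ is the disjoint union of the sets $F_\gamma$, $\gamma\in P(L)$, which all have the same size. For $w\in F_\gamma$, the number $\mu_w(L)$ depends only on $\gamma$.
\end{theorem}

\pf By (\ref{equiv}), $w\in F(L)$ if and only if $\pi w=\gamma\pi$ for a (unique) $\gamma\in GL(W)$ fixing $b$. Evaluated at the $e_i$, this says that $\gamma\in P(L)$ and $w\in F_\gamma$. Each $F_\gamma$ has $2^{\alpha_0}\alpha_0!\,\alpha_1!\cdots\alpha_m!$ elements. A flat $M\supseteq L$ equals $\pi^{-1}(\pi(M))$, so it is $w$-invariant if and only if $\pi(M)$ is $\gamma$-invariant. The last assertion now follows from (\ref{mob}). \qed

We write $\mu_\gamma(L)$ for this common value. The \emph{type} $\lambda$ of $w\in F_\gamma$ is the following list of partitions. For each cycle $\kappa=(j_1,\ldots,j_l)$ of $\sigma$, let $\lambda^\kappa\vdash\alpha_{j_1}$ be the cycle type of the underlying permutation of $w^l$ on $I_{j_1}$. Let $\lambda^+$ and $\lambda^-$ list the lengths of the cycles of $w$ on $I_0$ with an even and an odd number of minus signs, respectively. For a partition $\nu$ with $m_i$ parts equal to $i$, put $\ell(\nu)=\sum_im_i$ and $z_\nu=\prod_ii^{m_i}m_i!$. Set
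\[
\zeta(\lambda)=2^{\ell(\lambda^+)+\ell(\lambda^-)}z_{\lambda^+}z_{\lambda^-}\prod_\kappa z_{\lambda^\kappa}.
\]

\begin{prop}\label{index}
Let $w_{\gamma,\lambda}$ be any element of $F_\gamma$ of type $\lambda$. Then
\[
Z^\mu_L(z)=\frac1{|P(L)|}\sum_{\gamma\in P(L)}\mu_\gamma(L)\sum_\lambda\frac{z^{c(w_{\gamma,\lambda})}}{\zeta(\lambda)}.
\]
If $L$ has at least $k$ vertices, the number of pairs $(\gamma,\lambda)$ is at most
\[
(2n)^s\exp\Big(O\big(\sqrt{n\min(n,q^{2/3})}\big)\Big).
\]
\end{prop}

\pf On the blocks of a cycle $(j_1,\ldots,j_l)$, an element of $F_\gamma$ is given by $l$ arbitrary bijections $I_{j_1}\to I_{j_2}\to\cdots\to I_{j_l}\to I_{j_1}$, the signs being prescribed by $\gamma$. Up to relabeling within the blocks, these are determined by the cycle type of their composite. The composite is uniformly distributed, so it has type $\lambda^\kappa$ with probability $1/z_{\lambda^\kappa}$. On $I_0$, the pair $(\lambda^+,\lambda^-)$ specifies a conjugacy class of $B_{\alpha_0}$, with centralizers of order $2^{\ell(\lambda^+)+\ell(\lambda^-)}z_{\lambda^+}z_{\lambda^-}$. Thus the elements of type $\lambda$ are conjugate in $F(L)$ and form a proportion $1/\zeta(\lambda)$ of $F_\gamma$. The formula follows from Theorem \ref{stab}.

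An element $\gamma$ is determined by the images of a basis chosen among the $\xi_j$, so $|P(L)|\le(2n)^s$. An integer $a$ has $e^{O(\sqrt a)}$ partitions, and $\sum_j\sqrt{\alpha_j}\le\sqrt{(m+1)n}$. Hence there are $\exp(O(\sqrt{(m+1)n}))$ types for each $\gamma$. Clearly $m\le n$. By S\'ark\"ozy and Szemer\'edi \cite{SS}, at most $O(2^mm^{-3/2})$ subset sums of $m$ distinct integers can be equal. Applying an integer linear form that separates the $\xi_j$, we get $m=O(q^{2/3})$. \qed

\section{The computation of $F_n(k)$ for all $k$}

We are ready to prove the main result. The input consists of $n$ and $k$ alone; no list of hyperplanes is assumed.

\begin{theorem}\label{main}
There is a deterministic algorithm which, given $n$ and $1\le k\le2^{n-1}$, computes all the numbers $F_n(j)$, $k\le j\le2^n$, in $T(n,k)$ bit operations, where
\[
T(n,k)\le
\begin{cases}
4^n\exp\big(O(n^{1/2}q^{1/3})\big), & \text{if } q\le n^{3/2},\\[3pt]
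(q/n^{3/2})^n\exp\big(O(n+\Delta)\big), & \text{if } q\ge n^{3/2}.
\end{cases}
\]
\end{theorem}

\pf A flat is stored as an affine basis of vertices, so each linear algebra operation below takes $n^{O(1)}$ bit operations. Note that $(2n)^{O(s)}=e^{O(\Delta)}$. We use two routines for a flat $L$ with at least $2^{n-s}$ vertices.

The first routine lists the flats containing $L$. It computes $\pi(V_n)$ and runs through the $r$-tuples of its points. By Lemma \ref{above}, this takes time $2^ne^{O(\Delta)}$.

The second routine computes a canonical form of $L$. For each ordered basis of $W$ chosen among the vectors $\pm v_i$, express $b$ and the $v_i$ in this basis, with the origin at the center of the cube. Change the signs of the $v_i$ so that their first nonzero entries are positive, and sort them. Keep the lexicographically least result. By (\ref{equiv}), two flats have the same canonical form if and only if they are equivalent. There are at most $(2n)^s$ bases, so this takes time $e^{O(\Delta)}$.

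\medskip\noindent\textit{Step 1. The representatives.}
For $d=0,1,\ldots,n$, we construct a list $\mathcal L_d$ of representatives of the classes of flats of $Q_d$ with at least $2^d/q$ vertices. The list $\mathcal L_0$ consists of a point. Let $L$ be such a flat of $Q_d$, where $d\ge1$. After a reflection, at least half of its vertices have $x_d=0$. Their affine hull is $L'\times\{0\}$, where $L'$ is a flat of $Q_{d-1}$ with at least $2^{d-1}/q$ vertices. After a further symmetry, $L'\in\mathcal L_{d-1}$.

So we obtain $\mathcal L_d$ by listing the flats that contain $L'\times\{0\}$ for each $L'\in\mathcal L_{d-1}$, discarding those with too few vertices, and sorting the rest by canonical form to remove repetitions. Here the routines are used in dimension $d$ with $\min(d,s+1)$ in place of $s$, which affects only the implied constants. By (\ref{equiv}), inequivalent flats $L$ have inequivalent products $L\times\R^{n-d}$. Hence $|\mathcal L_d|\le g(n,k)$, and this step takes time $2^ng(n,k)e^{O(\Delta)}$.

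\medskip\noindent\textit{Step 2. The weighted cycle indices.}
For $L\in\mathcal L_n$, find $P(L)$ by testing at most $(2n)^s$ candidates. For each $\gamma\in P(L)$, solve (\ref{mob}) on the $e^{O(\Delta)}$ invariant flats containing $L$. The values obtained are bounded by the number of chains of these flats, so they have $n^{O(1)}$ bits. For each type $\lambda$, write down $w_{\gamma,\lambda}$ as in the proof of Proposition \ref{index} and trace its cycles on $V_n(L)$, in time $2^nn^{O(1)}$.

\medskip\noindent\textit{Step 3. The expansion.}
Each triple $(L,\gamma,\lambda)$ gives a product $\prod_i(1+u^i)^{c_i}$ of degree at most $2^n$, with coefficients at most $2^{2^n}$. The coefficients can be read from the value at $u=2^{2^n+1}$. This value is a product of at most $2^n$ integers with $O(4^n)$ bits in total. A balanced product tree with fast multiplication \cite{SchS} computes it in time $4^nn^{O(1)}$. We add these polynomials with the weights of Proposition \ref{index}, whose denominators divide $2^nn!$. By Theorem \ref{formula}, the coefficient of $u^j$ in the sum is $F_n(j)$ for every $j\ge k$.

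\medskip
Altogether,
\[
T(n,k)\le4^n\,g(n,k)\exp\Big(O\big(\Delta+\sqrt{n\min(n,q^{2/3})}\big)\Big).
\]
If $q\le n^{3/2}$, then $q^{2/3}\le n^{1/2}q^{1/3}$ and $\Delta=O(\log^3n)$. Both bounds now follow from Theorem \ref{count}. \qed

For $2^{n-1}<j\le3\cdot2^{n-2}$, we have $F_n(j)=A_n(j)\ge\binom{2^n}j/(2^nn!)$. So the output always has $\Omega(4^n)$ bits. Comparing Theorems \ref{count} and \ref{main}, we reach the following conclusions.

\begin{corollary}
For all $k$, we have $T(n,k)\le2^{O(n^2)}$ and $T(n,k)\le(2^nh(n,k))^{O(1)}$. Moreover:
\begin{itemize}
\item[(1)] If $q=o(n^{3/2})$, then $T(n,k)=4^{n+o(n)}$, while every algorithm needs $\Omega(4^n)$ bit operations.
\item[(2)] If $q=O(n^{3/2})$, then $T(n,k)=2^{O(n)}$.
\item[(3)] If $q/n^{3/2}\to\infty$, then $h(n,k)$ grows faster than every power of $2^n$. If in addition $q=2^{o(n)}$, then $T(n,k)\le h(n,k)^{1+o(1)}$.
\end{itemize}
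\end{corollary}

\section{$H_n(k)$ for $n<k\le 2^{n-2}$}

In this last section we determine $H_n(k)=A_n(k)-F_n(k)$ asymptotically. Since $F_n(k)=0$ for $k\le n$, this covers every nontrivial case in which the algorithm takes superpolynomial time.

\begin{theorem}\label{asym}
As $n\to\infty$, uniformly for $n<k\le2^{n-2}$,
\[
H_n(k)=(1+o(1))\,\frac{2n^2}{2^nn!}\binom{2^{n-1}}k.
\]
\end{theorem}

We quote two results on the corank $c$ of a uniformly random $n\times n$ matrix with entries $0$ and $1$. Hu, Song and Wu \cite[Corollary 1.2]{HSW} and Jain, Sah and Sawhney \cite{JSS} proved, respectively, that
\begin{equation}\label{rank}
\Pr(c\ge1)=(1+o(1))\,n^22^{-n},\qquad \Pr(c\ge2)=2^{-2n+o(n)}.
\end{equation}

Put $N=2^n$ and $\beta=\binom{N/2}k$. Call a set of vertices \emph{degenerate} if it is not full-dimensional. Call the $n(n+1)$ hyperplanes $x_i=0$, $x_i=1$, $x_i=x_j$ and $x_i+x_j=1$ \emph{principal}. Each contains $N/2$ vertices, and two of them share at most $N/4$. As $\binom{N/4}k\le2^{-k}\beta$, for $k>n$ there are $(1+o(1))n^2\beta$ sets of $k$ vertices that lie in a principal hyperplane.

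\begin{lemma}\label{label}
For $n<k\le n^3$, the number of degenerate $k$-sets is $(1+o(1))n^2\beta$.
\end{lemma}

\pf Draw $n+1$ vertices independently, and let $c$ be the codimension of their affine hull. Moving the first vertex to the origin by reflections, we see that $c$ is distributed as in (\ref{rank}). Consider the event that two draws coincide, and the event that the draws are distinct and lie in a principal hyperplane. These events are disjoint, both imply $c\ge1$, and each has probability $(1+o(1))n^22^{-n-1}$. So all other outcomes with $c\ge1$ have total probability $o(n^22^{-n})$.

If $c>n/2$, then more than $n/2$ draws fall in the hull of their predecessors while this hull has codimension greater than $n/2$. This has probability at most $2^n2^{-n^2/4}$. Hence
\[
\sum_{i\ge2}2^i\Pr(c=i)\le2^{n/2}\,2^{-2n+o(n)}+4^n2^{-n^2/4}=o(2^{-n}).
\]

Now draw $k$ vertices without repetition. Let $M$ be the hull of the first $n+1$, and let $c$ be its codimension. Let $\mathcal E$ be the event that $M$ is neither $\R^n$ nor a principal hyperplane. The estimates above give $\mathrm E[2^c\mathbf 1_{\mathcal E}]=o(n^22^{-n})$.

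When the current hull has codimension $i$, the next draw stays in it with probability at most $2^{-i}$, and otherwise lowers the codimension by one. A degenerate history of the last $k-n-1$ draws is determined by the number $d<c$ of drops and the numbers $m_i$ of stays in codimension $i\ge2$. Its probability is at most $2^{-(k-n-1)+d}\prod_{i\ge2}2^{(1-i)m_i}$. Since $\prod_{i\ge2}(1-2^{1-i})^{-1}<4$, these probabilities sum to at most $4\cdot2^{c}\,2^{-(k-n-1)}$.

A degenerate set that lies in no principal hyperplane can arise only on $\mathcal E$. It therefore arises with probability $o(n^22^{-k})$. As $\beta=(1+o(1))2^{-k}\binom Nk$, the lemma follows. \qed

\noindent\textit{Proof of Theorem \ref{asym}.}
By Burnside's lemma, we must show that there are $(2+o(1))n^2\beta$ pairs $(w,S)$ in which $w\in B_n$ and $S$ is a degenerate $w$-invariant $k$-set.

\medskip\noindent Case 1. $k\le n^3$.
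Lemma \ref{label} accounts for the identity. Let $w\ne1$ fix $f\le N/2$ vertices. An invariant $k$-set with $i$ moved vertices contains at most $i/2$ nontrivial cycles. So, with $\eta=4k/\sqrt N$, the number of invariant $k$-sets is at most
\[
\sum_{i=0}^k\binom f{k-i}N^{i/2}\le\beta\sum_{i=0}^k\Big(\frac{2f}N\Big)^{k-i}\eta^i\le\beta\Big(\frac{2f}N+\eta\Big)^k.
\]
Here we used $\binom{N/2}{k-i}\le(4k/N)^i\beta$. If $f>0$, then every cycle of the signed permutation $w$ has an even number of minus signs, and $f=2^{n-a}$, where $n-a$ is the number of cycles. For given $a$ there are at most $2^a\binom n2^a\le n^{2a}$ such elements.

Those with $a=1$ are the $n(n-1)$ reflections in the hyperplanes $x_i=x_j$ and $x_i+x_j=1$. Each occurs in at least $\beta$ and at most $\beta(1+\eta)^k=(1+o(1))\beta$ pairs. For large $n$, those with $2\le a\le n/4$ contribute at most $2\beta\sum_{a\ge2}n^{2a}2^{(1-a)k}=o(\beta)$. All remaining elements have $2f/N+\eta\le2^{2-n/4}$, and together they contribute at most $2^nn!\,2^{(2-n/4)k}\beta=o(\beta)$.

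\medskip\noindent Case 2. $k>n^3$.
There are at most $2^{n^2}$ proper flats. A proper flat that is not a principal hyperplane either has codimension at least two or has an equation with at least three nonzero coefficients. By the bound of Erd\H os, it contains at most $3N/8$ vertices. So the pairs in which the hull of $S$ is not principal number at most $2^nn!\,2^{n^2}(3/4)^k\beta=o(\beta)$. In particular, each principal hyperplane is the hull of $(1-o(1))\beta$ sets.

Let the hull $H$ of $S$ be principal, so that $w(H)=H$. If $w$ is not the identity on $H$, then it fixes at most $N/4$ vertices of $H$. For $0<u\le1$ and $l\ge2$, we have $1+u^l\le(1+u^2)^{l/2}$. Hence the number of invariant $k$-subsets of $V_n(H)$ is at most
\[
u^{-k}(1+u)^{N/4}(1+u^2)^{N/8}.
\]
Take $u=k/(N/2-k)$. Then $\beta u^k$ is the largest term in the expansion of $(1+u)^{N/2}$, and so this bound is at most
\[
N\beta\Big(\frac{1+u^2}{(1+u)^2}\Big)^{N/8}\le N\beta\,e^{-uN/16}\le N\beta\,e^{-k/8}.
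\]
Summed over all $w$ and $H$, this is $o(\beta)$.

If $w$ is the identity on $H$, then $w=1$ or $w$ is the reflection in $H$. This reflection belongs to $B_n$ exactly when $H$ is $x_i=x_j$ or $x_i+x_j=1$. There are thus $n(n+1)+n(n-1)=2n^2$ such choices of $(w,H)$, and each gives $(1-o(1))\beta$ pairs. This completes the proof. \qed

\end{document}
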